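\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\LR}[1]{{\langle {#1} \rangle}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Well-posedness of the Maxwell--Pauli system]{Well-posedness of the Maxwell--Pauli system in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Maxwell--Pauli system describes a non-relativistic particle with spin and the electromagnetic field it generates. Finite energy weak solutions are known to exist, but their uniqueness has been open. We prove that they are unique and that the system is well-posed in the energy space. The result is global in time for data of any size in the absence of nuclei, and for atoms below the critical charge. The proof pairs smoothing estimates for the spinor with maximal function norms of the field.
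\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An electron carries a charge and a magnetic moment, and both are sources of the electromagnetic field. The basic non-relativistic model for this interaction couples the Pauli equation to Maxwell's equations. In the Coulomb gauge, with normalised physical constants, it reads
\begin{equation}\label{eq:MP}
\begin{split}
i\partial_t u&=\D_A^2u+(V+\phi)u,\\
\partial_t^2A-\Delta A&=\mathbb P\cJ,\qquad \dv A=0.
\end{split}
\end{equation}
The spinor $u$ and the vector potential $A$ are functions of $(t,x)\in\R\times\R^3$ with values in $\mathbb C^2$ and $\R^3$, and $\mathbb P$ is the projection onto divergence free fields. In terms of the Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$,
\[
\sigma_A=\sigma\cdot A,\qquad \D=-i\sigma\cdot\nabla,\qquad \D_A=\D-\sigma_A,\qquad \cJ_k=2\Re(\overline{\sigma_ku}\cdot\D_Au).
\]
The electric potentials are
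\[
\phi=\lambda|x|^{-1}*|u|^2,\qquad V=-\sum_{k=1}^nZ_k|x-R_k|^{-1},
\]
where $\lambda\ge0$, $n\geq0$, $Z_k\in\R$ and $R_k\in\R^3$ are fixed. The choice $V=0$, $\lambda>0$ gives the self-consistent system, and $\lambda=0$ gives a one-electron atom or molecule.

With the magnetic field $B=\curl A$ one has
\begin{equation}\label{eq:pauli}
\begin{split}
\D_A^2&=-\Delta-\D\sigma_A-\sigma_A\D+|A|^2=-\Delta+2iA\cdot\nabla-\sigma_B+|A|^2,\\
\cJ&=2\Im(\bar u\cdot\nabla u)-2A|u|^2+\curl(\bar u\cdot\sigma u).
\end{split}
\end{equation}
Deleting $\sigma_B$ and the last term of $\cJ$ leads to the Maxwell--Schr\"odinger system. These two spin terms form a coupling of Zakharov type: the wave $B$ acts as a potential, and it is driven by two derivatives of a quadratic expression in $u$.

Formally, the flow preserves $\|u\|_{L^2}$ and the energy
\[
\mathcal E=\mathcal K+\int\big(V+\tfrac12\phi\big)|u|^2dx,\qquad
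\mathcal K=\|\D_Au\|_{L^2}^2+\tfrac12\|\partial_tA\|_{L^2}^2+\tfrac12\|\nabla A\|_{L^2}^2 .
\]
We therefore consider initial data
\begin{equation}\label{eq:ic}
(u,A,\partial_tA)|_{t=0}=(u_0,A_0,A_1)\in\cH,
\end{equation}
where $\cH$ consists of the triples in $H^1\times H^1\times L^2$ whose last two entries are divergence free. A \emph{finite energy solution} is a distributional solution of \eqref{eq:MP} such that $(u,A,\partial_tA)$ is bounded in $\cH$ on compact time intervals. Such a solution is weakly continuous in $\cH$, so \eqref{eq:ic} is meaningful.

Our main result is the following.

\begin{thm}\label{thm:main}
The problem \eqref{eq:MP}, \eqref{eq:ic} is locally well-posed in $\cH$, and uniqueness holds in the class of all finite energy solutions. The solution is global if, for some $\delta>0$,
\begin{equation}\label{eq:stable}
\inf\Big\{\|\D_av\|_{L^2}^2+\tfrac12\|\nabla a\|_{L^2}^2+(1+\delta)\int V|v|^2dx\Big\}>-\infty,
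\end{equation}
where $v,a\in H^1$, $\|v\|_{L^2}=\|u_0\|_{L^2}$ and $\dv a=0$. In particular, for $V=0$ the problem is globally well-posed in $\cH$, without any size restriction.
\end{thm}

The detailed statement is Theorem \ref{thm:wp}. For a single nucleus, \eqref{eq:stable} holds whenever its charge lies below the critical charge of Fr\"ohlich, Lieb and Loss \cite{FLL86}. Above that value the energy is unbounded from below, which does occur because of the zero modes found in \cite{LY86}. There we obtain only the local result.

\subsection*{Previous results}
For the Maxwell--Schr\"odinger system, global finite energy solutions were constructed in \cite{GNS95}. Nakamura and Wada \cite{NW05,NW07} proved local and global well-posedness for more regular data. Bejenaru and Tataru \cite{BT09} reached the energy space by means of a wave packet parametrix.

Much less is known in the presence of spin. Kieffer \cite{K20} constructed global finite energy solutions of the Maxwell--Pauli equations for any number of electrons, under conditions which ensure energetic stability. Uniqueness and well-posedness were left open, also for one electron. For the Pauli--Darwin and Pauli--Poisswell approximations, in which $A$ solves an elliptic equation, local strong and global weak solutions were obtained in \cite{GMM25}. We are not aware of an earlier well-posedness result for \eqref{eq:MP}. Theorem \ref{thm:main} settles the one-electron problem. We do not treat the many-electron system of \cite{K20}.

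The starting point of the proof is the work of Herr, Kato, Kinoshita and Spitz \cite{HKKS21} on a degenerate Zakharov system, which builds on \cite{BIKT11}. They recover the derivative lost in a wave--Schr\"odinger coupling by pairing a directional local smoothing norm with a maximal function norm. We place the maximal function norm on the field $A$. At frequency $N$, this pairing controls $A\cdot\nabla u$ on time intervals of length $1/N$. A second pairing of the same kind, of $L^4_xL^2_t$ with $L^2_xL^\infty_t$, lets us add up these intervals, because the spinor stays only briefly in a given unit cube while the field moves with bounded speed. No parametrix is needed.

Several other ingredients are borrowed. Strichartz estimates on frequency dependent time intervals go back to \cite{BGT04,ST02}, and they are combined with local smoothing in \cite{ST02}. Estimates with the $L^2_t$ norm taken first were applied to time dependent potentials in \cite{RV94}. Differences of solutions are measured in $L^2\times H^{1/2}\times H^{-1/2}$, as in \cite{NW05,BT09}. The non-resonant part of the spin coupling is removed by a normal form, as is done for the Zakharov system in \cite{GN14}.

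\subsection*{Organisation of the paper}
Section \ref{sec:pre} contains the function spaces and the linear theory. In Section \ref{sec:wp} we state two nonlinear estimates and deduce the main result from them. They are proved in Section \ref{sec:nonlin}. The appendix supplies the compactness argument which produces solutions.

\section{Preliminaries}\label{sec:pre}

\subsection*{Notation}
We fix a t\mbox{}ime interval $[0,T]$ and extend functions defined on a subinterval by zero. Implicit constants may depend on $T$, $V$, $\lambda$ and on a bound $R$ for the $\cH$ norm of the solutions under consideration. We write $X\lesssim N^{s+}Y$ if $X\lesssim_\varepsilon N^{s+\varepsilon}Y$ for all $\varepsilon>0$. The scalar product of $L^2(\R^3)$ is $\LR{\cdot,\cdot}$, the space $L^qL^p$ is $L^q_tL^p_x$, and $\cL=i\partial_t+\Delta$.

The letters $K,L,N,\mu$ denote dyadic numbers $\ge1$. The smooth Littlewood--Paley projection $P_N$ has its symbol supported in $N/2\le|\xi|\le2N$, or in $|\xi|\le2$ if $N=1$. We set $f_N=P_Nf$ and say that $f$ \emph{has frequency} $N$ if its Fourier transform is supported in a fixed enlargement of this region. When $N$ is fixed, we abbreviate
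\[
f_<=f_{\le N/16},\qquad f_>=f-f_<.
\]

As in \cite{HKKS21}, $L^{p,q}_j$ is the space with norm $L^p_{x_j}L^q_{t,x'}$, where $x'$ stands for the other two space variables. For an interval $I$ we define
\[
\|F\|_{G_N(I)}=\inf\Big(\|F_1\|_{L^1L^2}+\|F_2\|_{L^2L^{6/5}}+N^{-\frac14}\|F_3\|_{L^{4/3}_xL^2_t}+N^{-\frac12}\sum_{j=1}^3\|F_4\|_{L^{1,2}_j}\Big).
\]
The infimum is over $F=F_1+\dots+F_4$, and all norms are taken on $I\times\R^3$.

Let $\cI_N$ be the partition of $[0,T]$ into $N$ intervals of equal length, and let $Q$ run through the unit lattice cubes. Put $|f|^{p,q}_{I,Q}=\|f\|_{L^p_x(Q;L^q_t(I))}$ and, for $r\in\{2,\infty\}$,
\begin{align*}
\|f\|_{X^r_N}&=\big\||f|^{4,2}_{I,Q}\big\|_{\ell^r_Q\ell^2_{I\in\cI_N}},&
\|f\|_{Y_N}&=\big\||f|^{4/3,2}_{I,Q}\big\|_{\ell^1_Q\ell^2_{I\in\cI_N}},\\
\|b\|_{M_N}&=\big\||b|^{2,\infty}_{I,Q}\big\|_{\ell^2_Q\ell^\infty_{I\in\cI_N}},&
\|f\|_{Z}&=\sup_Q\|f\|_{L^2([0,T]\times Q)}.
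\end{align*}
Spatial translations are uniformly bounded in all these norms, and hence so is convolution with a measure of bounded mass. We use this without further comment. H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|bf\|_{Y_N}\le\|b\|_{M_N}\|f\|_{X^2_N},\qquad \|gh\|_{L^1_{t,x}}\le\|g\|_{Y_N}\|h\|_{X^\infty_N}.
\end{equation}
For $N\le L$ we have
\begin{equation}\label{eq:scales}
\begin{split}
\|f\|_{X^r_N}&\le\|f\|_{X^r_L}\le(L/N)^{\frac14}\|f\|_{X^r_N},\\
\|b\|_{M_L}&\le\|b\|_{M_N}\le(L/N)^{\frac12}\|b\|_{M_L}.
\end{split}
\end{equation}
For the first line, note that $(|f|^{4,2}_{I,Q})^2=\|g_I\|_{L^2(Q)}$ with $g_I=\int_I|f|^2dt\geq0$. For the $L/N$ intervals $I\subset I'\in\cI_N$ one has
\[
\Big(\sum_I\|g_I\|_{L^2(Q)}^2\Big)^{\frac12}\le\|g_{I'}\|_{L^2(Q)}\le\sum_I\|g_I\|_{L^2(Q)}.
\]
Finally, if $f$ has frequency $N$ and $b$ has frequency $\mu$, Bernstein's inequality on unit cubes yields
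\begin{equation}\label{eq:bern}
\|f\|_{X^\infty_N}\le\|f\|_{X^2_N}\lesssim N^{\frac34}\|f\|_{L^2_{t,x}},\qquad
\|bh\|_{L^2_{t,x}}\lesssim\mu^{\frac32}\|b\|_{M_\mu}\|h\|_Z .
\end{equation}

\subsection*{Linear estimates}
We begin with the known bounds on which the argument rests.

\begin{lem}\label{lem:free}
Let $f\in L^2$ have frequency $N>1$.\\
\textnormal{(a) (Local smoothing).} If $|\xi_j|\gtrsim N$ on the support of $\hat f$, then
\[\|e^{it\Delta}f\|_{L^{\infty,2}_j}\lesssim N^{-\frac12}\|f\|_{L^2}.\]
\textnormal{(b) (Strichartz and Stein--Tomas estimates).}
\[\|e^{it\Delta}f\|_{L^2L^6}+N^{\frac14}\|e^{it\Delta}f\|_{L^4_xL^2_t}\lesssim\|f\|_{L^2}.\]
\textnormal{(c) (Maximal function).} If $b(t,x)$ has frequency $\mu\geq1$ and $|I|\le T/\mu$, then
\[\|b\|_{L^{2,\infty}_j(I\times\R^3)}\lesssim\mu\|b\|_{L^\infty L^2}+\|\partial_tb\|_{L^\infty L^2}.\]
\end{lem}

\begin{proof}
For (a) see \cite{KPV93} or \cite[Lemma 2.1]{HKKS21}, and for the $L^2L^6$ bound see \cite{KT98}. Next, let $E_\rho f(x)=\int_{\mathbb S^2}e^{i\rho x\cdot\omega}\hat f(\rho\omega)d\omega$. By Plancherel's theorem,
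\[
\|e^{it\Delta}f(x)\|_{L^2_t}^2=c\int\rho^3|E_\rho f(x)|^2d\rho.
\]
The Stein--Tomas theorem \cite{T75} states that $\|E_\rho f\|_{L^4}\lesssim\rho^{-3/4}\|\hat f(\rho\,\cdot)\|_{L^2(\mathbb S^2)}$. Minkowski's inequality then completes (b). For (c), integrate $\partial_tb$ over $I$ and use Bernstein's inequality in $x'$.
\end{proof}

Suppose that $(A,\partial_tA)$ is bounded in $H^1\times L^2$. Summing (c) over $\mu\le N/16$ and applying H\"older's inequality, we obtain
\begin{equation}\label{eq:pair}
\|A_<f\|_{G_N(I)}\lesssim N^{-\frac12+}\|f\|_{L^2(I\times\R^3)}\qquad\text{if }|I|\le T/N.
\end{equation}
This is the pairing from \cite{HKKS21}.

Inhomogeneous equations will be treated by the Rademacher--Menshov device.

\begin{lem}\label{lem:RM}
Let $y$ be a continuous function from $I=[t_0,t_1]$ to a Hilbert space. Assume that $\sum_i\|y(b_i)-y(a_i)\|^2\le\beta^2$ for any family of at most $N$ disjoint intervals $(a_i,b_i)\subset I$. Divide $I$ into $N$ equal intervals $J$ with left endpoints $t_J$, and set $r(t)=y(t)-y(t_J)$ on $J$. Then
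\[
y=y(t_0)+\sum_{1\le k\le\log_2N}y^{(k)}+r,\qquad\sum_J\sup_J\|r\|^2\le\beta^2,
\]
where each $y^{(k)}$ is a step function with at most $N$ steps whose values have $\ell^2$ norm at most $\beta$.
\end{lem}

\begin{proof}
Let $\tau_k(t)$ be the left endpoint of the dyadic subinterval of $I$ of generation $k$ which contains $t$. Put $y^{(k)}(t)=y(\tau_k(t))-y(\tau_{k-1}(t))$. The nonzero values of $y^{(k)}$ are increments of $y$ over disjoint intervals. The same is true of values of $r$ at points from different $J$.
\end{proof}

\begin{lem}\label{lem:inhom}
Let $|I|\le T/N$, and let $w\in C(I;L^2)$ have frequency $N$, with $\cL w\in L^1L^2$. Then
\[
\|w\|_{L^2(I;L^6)}+N^{\frac14}\big\||w|^{4,2}_{I,Q}\big\|_{\ell^2_Q}\lesssim N^{0+}\Big(\inf_{t\in I}\|w(t)\|_{L^2}+\|\cL w\|_{G_N(I)}\Big).
\]
\end{lem}

\begin{proof}
For bounded $N$ this follows from Bernstein's inequality, so let $N$ be large. Fix a Schwartz function $\chi$ such that $\chi\ge1$ on $[0,1]^3$ and $\hat\chi$ has compact support. Let $\chi_Q$ be its translate to $Q$.

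If $w=e^{it\Delta}f$, then $\cL(\chi_Qw)=2\nabla\chi_Q\cdot\nabla w+(\Delta\chi_Q)w$. The $L^1(I;L^2)$ norms of these functions have $\ell^2_Q$ sum $\lesssim N|I|\|f\|_{L^2}$. Duhamel's formula and Lemma \ref{lem:free}(b) therefore give the claim for free solutions, without loss.

In general, let $y=e^{-it\Delta}w$. Split the frequency support smoothly into three parts, on the $j$-th of which $|\xi_j|\gtrsim N$. The duals of Lemma \ref{lem:free}(a),(b) give
\[
\|y(b)-y(a)\|_{L^2}\lesssim\|\cL w\|_{G_N((a,b))}.
\]
All exponents in the definition of $G_N$ are at most $2$. By Minkowski's inequality, Lemma \ref{lem:RM} thus applies with $\beta\lesssim\|\cL w\|_{G_N(I)}$. The squares of the two norms to be estimated are subadditive under splitting of $I$, so each $e^{it\Delta}y^{(k)}$ contributes $O(\beta)$. The remainder satisfies $\|r\|_{L^2_{t,x}}\lesssim N^{-1}\beta$, and it contributes $O(\beta)$ by Bernstein's inequality. Lastly, $\|y(t_0)\|_{L^2}\le\inf_I\|w\|_{L^2}+\beta$.
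\end{proof}

We turn to the wave equation. A \emph{free $\mu$-wave} is a real vector field $a$ with $\Box a:=\partial_t^2a-\Delta a=0$ and with Fourier support in that of $P_\mu$. We set
\[
|a|_\mu=\|a(0)\|_{L^2}+\mu^{-1}\|\partial_ta(0)\|_{L^2}.
\]
Replacing $0$ by another time in $[0,T]$ gives an equivalent norm. We claim that
\begin{equation}\label{eq:wave}
\|a\|_{M_\mu}+\mu^{\frac2p-1}\|a\|_{L^qL^p}\lesssim|a|_\mu,\qquad\tfrac1q+\tfrac1p=\tfrac12,\quad2\le p<\infty.
\end{equation}
The second term is the Strichartz estimate \cite{KT98}. For the first, finite speed of propagation gives
\[
\sum_Q\sup_t\|\nabla_{t,x}a\|_{L^2(Q)}^2\lesssim\mu^2|a|_\mu^2.
\]
If $\mu>1$, then $a$ is the convolution of $\mu^{-1}\nabla a$ with a kernel of bounded mass. If $\mu=1$, we integrate $\partial_ta$. In both cases $\sum_Q\sup_t\|a\|^2_{L^2(Q)}\lesssim|a|_\mu^2$. It remains to use
\[
|a|^{2,\infty}_{I,Q}\le\sup_t\|a\|_{L^2(Q)}+|I|\sup_t\|\partial_ta\|_{L^2(Q)}.
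\]

Let $I_*=[t_0,t_1]\subset[0,T]$. We define $\cW_\mu$ as the set of real vector fields $a$ on $I_*\times\R^3$, with Fourier support in that of $P_\mu$, that have the following property. There is a finite partition of $I_*$ into intervals $J$, on each of which $a$ is Lipschitz with values in $L^2$, such that
\begin{equation}\label{eq:W}
\|a\|_{M_\mu}+\mu^{-\frac13}\|a\|_{L^6L^3}+\mu^{-1}\|\partial_ta\|_{L^2_{t,x}}+\mu^{-\frac12}\sum_J\|a\|_{L^\infty(J;L^2)}\le1 .
\end{equation}
Here $\partial_ta$ is taken piecewise. Note that $\|a\|_{L^\infty L^2}\le\|a\|_{M_\mu}$.

A \emph{$\mu$-atom} is a sum $\sum_i\mathbf 1_{J_i}a_i$ over at most $\mu$ disjoint intervals $J_i\subset I_*$, where the $a_i$ are free $\mu$-waves with $\sum_i|a_i|_\mu^2\le1$. By \eqref{eq:wave}, all $\mu$-atoms belong to $C\cW_\mu$.

\begin{lem}\label{lem:waveinhom}
Let $\Box b=g\in L^\infty L^2$ on $I_*$, with zero data at $t_0$ and with Fourier support in that of $P_\mu$. Assume that $|\int_{I_*}\LR{g,a}dt|\le\beta$ for all $\mu$-atoms $a$. Then
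\[
\|b\|_{L^\infty L^2}+\mu^{-1}\|\partial_tb\|_{L^\infty L^2}\lesssim\mu^{-1}\beta,
\]
and $b$ is a sum of $O(\log2\mu)$ elements of $C\mu^{-1}\beta\,\cW_\mu$.
\end{lem}

\begin{proof}
Let $y(t)$ be the free $\mu$-wave which has the same Cauchy data as $b$ at time $t$. On free waves, the form $\Omega(y,a)=\LR{\partial_ty,a}-\LR{y,\partial_ta}$ does not depend on time. It satisfies
\[
\sup_{|a|_\mu\le1}\Omega(y,a)\sim\mu|y|_\mu,\qquad\Omega(y(t)-y(s),a)=\int_s^t\LR{g,a}dt'.
\]
Hence $y$ obeys the hypothesis of Lemma \ref{lem:RM} with $N=\mu$ and constant $C\mu^{-1}\beta$. This gives the first claim. It also expresses $b$ as a sum of $\log_2\mu$ atoms multiplied by $C\mu^{-1}\beta$, plus a remainder $\rho$.

On $\mu$ intervals $J$ of length at most $T/\mu$, the numbers
\[
\rho_J=\sup_J(\|\rho\|_{L^2}+\mu^{-1}\|\partial_t\rho\|_{L^2})
\]
have $\ell^2$ norm $\lesssim\mu^{-1}\beta$. Integration in time gives $\|\rho\|_{L^2_xL^\infty_t(J)}\lesssim\rho_J$, and Bernstein's inequality gives $\|\rho\|_{L^6(J;L^3)}\lesssim\mu^{1/3}\rho_J$. So each term of \eqref{eq:W}, evaluated at $\rho$, is $\lesssim\|\rho_J\|_{\ell^2}$.
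\end{proof}

\section{Well-posedness of the Maxwell--Pauli system}\label{sec:wp}

By \eqref{eq:pauli}, the spinor of a finite energy solution satisfies
\begin{equation}\label{eq:F}
\cL u=F:=2iA\cdot\nabla u+Wu,\qquad W=-\sigma_B+|A|^2+V+\phi.
\end{equation}
The Sobolev and Hardy inequalities bound $W$ in $L^\infty(L^2+L^6)$, $F$ in $L^\infty(L^{3/2}+L^2)$, and $\phi,\nabla\phi$ in $L^\infty_{t,x}$.

Our first nonlinear estimate says that every finite energy solution is dispersive.

\begin{prop}\label{prop:smooth}
Let $(u,A)$ be a finite energy solution on $[0,T]$, bounded by $R$ in $\cH$. For $2\le p<\infty$ and $\frac1q+\frac1p=\frac12$,
\begin{gather}
\|u\|_{L^2L^p}+\|A\|_{L^qL^p}\lesssim1,\qquad\|u_{\le N}\|_{L^2L^\infty}+\|F_{\le N}\|_{L^2_{t,x}}\lesssim N^{0+},\label{eq:Lp}\\
\|u_N\|_Z\lesssim N^{-\frac32+},\qquad\|u_N\|_{X^\infty_N}\lesssim N^{-\frac54+}.\label{eq:ls}
\end{gather}
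\end{prop}

For two such solutions $(u,A)$ and $(u',A')$ we set $w=u-u'$, $\alpha=A-A'$ and
\[
d(t)=\|w(t)\|_{L^2}+\|\alpha(t)\|_{H^{1/2}}+\|\partial_t\alpha(t)\|_{H^{-1/2}}.
\]
The second estimate controls the leading terms in both difference equations.

\begin{prop}\label{prop:tri}
Let $I_*\subset[0,T]$ and $D=\sup_{I_*}d$. For $v\in\{u,u'\}$ and $a\in\cW_\mu$,
\[
\Big|\int_{I_*}\LR{\sigma_a\D v,w}dt\Big|+\Big|\int_{I_*}\LR{\sigma_av,\D w}dt\Big|\lesssim\mu^{\frac9{20}}|I_*|^{\frac1{22}}D.
\]
\end{prop}

The important point is that $\frac9{20}<\frac12$. Both propositions are proved in Section \ref{sec:nonlin}. Taking them for granted, we now prove the full form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:wp}
\textnormal{(i)} For every $R$ there is $T_R>0$ such that data of norm at most $R$ in $\cH$ give rise to a finite energy solution on $[-T_R,T_R]$, bounded by $C(R)$.\\
\textnormal{(ii)} Any two finite energy solutions on $[0,T]$ which are bounded by $R$ satisfy $\sup_{[0,T]}d\le C(R,T)\,d(0)$. The same holds backwards in time. In particular, solutions are unique.\\
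\textnormal{(iii)} Finite energy solutions conserve mass and energy and are continuous in $\cH$. The solution in \textnormal{(i)} depends continuously on the data as an element of $C([-T_R,T_R];\cH)$.\\
\textnormal{(iv)} Under \eqref{eq:stable} the solution exists on $\R$, and the dependence on the data is continuous on every compact time interval.
\end{thm}

\begin{proof}
Part (i) is Proposition \ref{prop:exist}, which also gives $\mathcal E(t)\le\mathcal E(0)$ for the solution constructed there.

(ii) The system is invariant under $(u,A)(t)\mapsto(\sigma_2\bar u,-A)(-t)$, so we consider positive times. Let $I_*=[t_0,t_1]$ have length at most $1$, and put $\eta=|I_*|^{1/24}$ and $D=\sup_{I_*}d<\infty$.

We begin with the field. For a real vector field $a$,
\begin{align*}
\int a\cdot(\cJ-\cJ')dx&=2\Re\big(\LR{\sigma_a\D u,w}+\LR{\sigma_au',\D w}\big)\\
&\quad-2\int a\cdot\big(\alpha|u|^2+A'(|u|^2-|u'|^2)\big)dx.
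\end{align*}
If $a\in\cW_\mu$, then $\|a\|_{L^\infty L^{12/5}}\lesssim\mu^{1/4}$, and the last integral is
\[
\lesssim\mu^{\frac14}\big(\|\alpha\|_{L^3}\|u\|_{L^6}\|u\|_{L^{12}}+\|A'\|_{L^{24}}\|u+u'\|_{L^{24}}\|w\|_{L^2}\big).
\]
Here we used $||u|^2-|u'|^2|\le|u+u'||w|$. By \eqref{eq:Lp}, the integral of this bound over $I_*$ is $\lesssim\mu^{1/4}\eta D$.

The operator $P_\mu\mathbb P$ maps $\mu$-atoms to $\mu$-atoms. By Proposition \ref{prop:tri}, Lemma \ref{lem:waveinhom} therefore applies to $g=P_\mu\mathbb P(\cJ-\cJ')$ with $\beta=C\mu^{9/20}\eta D$. Adding the free evolution of the data at $t_0$, we find
\begin{equation}\label{eq:alpha}
\sup_{I_*}\big(\|\alpha\|_{H^{1/2}}+\|\partial_t\alpha\|_{H^{-1/2}}\big)\lesssim d(t_0)+\sum_\mu\mu^{-\frac1{20}}\eta D\lesssim d(t_0)+\eta D.
\end{equation}
We also find that $\alpha_\mu$ is a sum of $O(\log2\mu)$ elements of $C\mu^{-1/2}D\,\cW_\mu$.

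The difference of the spinors solves
\begin{equation}\label{eq:w}
\cL w=2i\dv(Aw)+Ww-(\D\sigma_\alpha+\sigma_\alpha\D)u'+\big(\alpha\cdot(A+A')+\phi-\phi'\big)u'.
\end{equation}
Since $w\in L^\infty H^1$ and $\partial_tw\in L^\infty H^{-1}$, we have $\frac d{dt}\|w\|_{L^2}^2=2\Im\LR{\cL w,w}$. The first two terms in \eqref{eq:w} are symmetric and drop out.

To the third term we apply Proposition \ref{prop:tri} on $[t_0,t]$, using the decomposition of $\alpha_\mu$. Its contribution is
\[
\lesssim\sum_\mu\mu^{-\frac1{20}}\log(2\mu)\,\eta D^2\lesssim\eta D^2.
\]
Hardy's inequality gives $\|\phi-\phi'\|_{L^\infty}\lesssim D$. Thus the $L^2$ norm of the last term in \eqref{eq:w} is $\lesssim(\|A+A'\|_{L^{12}}\|u'\|_{L^{12}}+1)D$, and by \eqref{eq:Lp} its contribution is again $\lesssim\eta D^2$.

Together with \eqref{eq:alpha}, this shows $D\le Cd(t_0)+C\eta^{1/2}D$. The constant does not depend on $I_*$. We choose $|I_*|$ small and iterate.

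(iii) Mass is conserved because $\frac d{dt}\|u\|_{L^2}^2=2\Im\LR{F,u}=0$. Let $s,t$ be close to each other. By uniqueness, the solution agrees with the one constructed in (i) from time $s$, so $\mathcal E(t)\le\mathcal E(s)$. Exchanging $s$ and $t$ shows that $\mathcal E$ is constant.

Now let the data of solutions $(u^n,A^n)$ converge in $\cH$ to those of $(u,A)$, and let $t_n\to t$. By interpolation, $(u,A,\partial_tA)$ is continuous in $L^2\times H^{1/2}\times H^{-1/2}$. By (ii), $(u^n,A^n,\partial_tA^n)(t_n)$ converges to $(u,A,\partial_tA)(t)$ in this space, and hence weakly in $\cH$. It follows that the electric potential energies converge, and that $\sigma_{A^n}u^n(t_n)\to\sigma_Au(t)$ in $L^2$.

Conservation of energy then implies that $\mathcal K$ converges. So the weak convergence of $(\D_{A^n}u^n,\nabla A^n,\partial_tA^n)(t_n)$ in $L^2$ is strong, and we have convergence in $\cH$. For a constant sequence of solutions this is continuity in time. In general it is uniform convergence on $[-T_R,T_R]$.

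(iv) Condition \eqref{eq:stable} and $\phi\ge0$ give $\mathcal E\ge\frac\delta{1+\delta}\mathcal K-C$, so $\mathcal K$ is bounded. Moreover,
\begin{equation}\label{eq:coercive}
\|\nabla u\|_{L^2}\le\|\D_Au\|_{L^2}+C\|\nabla A\|_{L^2}\|u\|_{L^2}^{\frac12}\|\nabla u\|_{L^2}^{\frac12},
\end{equation}
and $\|A(t)\|_{L^2}$ grows at most linearly. The $\cH$ norm is thus bounded on bounded intervals, and (i)--(iii) can be iterated.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Bounded frequencies are covered by Bernstein's inequality, so we fix a large $N$.

\emph{Step 1: a normal form.}
The term $\sigma_Bu_<$ is one derivative too rough to be treated as a source for $\nabla u_N$. We remove it by setting
\[
y=P_N(\sigma_Au_<),\qquad z=\D u_N-y.
\]
Only frequencies $\sim N$ of $A$ enter $y$, and $\|u_<\|_{L^\infty_{t,x}}\lesssim N^{1/2}$. Hence
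\begin{equation}\label{eq:yz}
\|y\|_{L^\infty L^2}\lesssim N^{-\frac12},\qquad\|z\|_{L^\infty L^2}\lesssim1.
\end{equation}

We have $\D^2=-\Delta$ and
\[
\cL(\sigma_Au_<)=\Delta(\sigma_Au_<)+i\sigma_{\partial_tA}u_<+\sigma_A(F_<-\Delta u_<).
\]
Using the first form of $\D_A^2$ in \eqref{eq:pauli} on $u_<$, we see that $\D F$ also contains $\Delta(\sigma_Au_<)$. This term cancels in $\cL z$.

Write $V=V_1+V_2$, where $V_1$ is $V$ multiplied by a smooth compactly supported cutoff equal to one near the nuclei. Let $\tilde u=\sum_{N/4\le K\le4N}u_K$. Then
\begin{equation}\label{eq:z}
\cL z=2iA_<\cdot\nabla(z+y)+g_1+g_2+g_3,
\end{equation}
with
\begin{align*}
g_1&=2i[P_N\D,A_<]\cdot\nabla\tilde u\\
&\quad+P_N\big(2i\D\dv(A_>u_>)-\D\sigma_Bu_>-\D\sigma_A\D u_<+\sigma_A\Delta u_<\big),\\
g_2&=P_N\big(-i\sigma_{\partial_tA}u_<-\sigma_AF_<+\D((|A|^2+\phi+V_2)u)\big),\\
g_3&=P_N\D(V_1u).
\end{align*}
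All these functions have frequency $N$.

If $k$ is the kernel of $P_N\D$, then $\||x|k\|_{L^1}\lesssim1$ and
\[
[P_N\D,b]f(x)=-\int_0^1\!\!\int k(x')\,x'\cdot\nabla b(x-sx')f(x-x')\,dx'ds.
\]
Decomposing $A$ and $u$ dyadically, we therefore obtain
\begin{equation}\label{eq:g1}
g_1=\sum_{\mu,K}\min(K,N)\,\mu\iint A_\mu(x-x')u_K(x-x'')\,dm_{\mu,K}(x',x''),
\end{equation}
where the $m_{\mu,K}$ are tensor valued measures of bounded mass. The sum runs over the three ranges
\[
K\ll N\sim\mu,\qquad\mu\lesssim K\sim N,\qquad N\ll K\sim\mu.
\]

\emph{Step 2: short time intervals.}
Let $I\in\cI_N$. We claim that $\|\cL z\|_{G_N(I)}\lesssim N^{0+}$. For the first term in \eqref{eq:z}, this follows from \eqref{eq:pair} and $\|\nabla\D u_N\|_{L^2(I\times\R^3)}\lesssim N^{1/2}$.

For $h$ of frequency $N$, Bernstein's inequality gives
\begin{equation}\label{eq:crude}
\|h\|_{G_N(I)}\lesssim\|h\|_{L^\infty(L^1+L^{6/5}+L^2)}.
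\end{equation}
By \eqref{eq:g1}, $\|g_1\|_{L^\infty L^1}\lesssim N^{0+}$. The function $g_3$ is bounded in $L^\infty L^1$. So are the first two terms of $g_2$, because $\|A_>\|_{L^2}\|F_<\|_{L^2}\lesssim N^{-1}N^{1/2}$. Finally, $\nabla(|A|^2u)$ is bounded in $L^\infty L^{6/5}$, and $\nabla((\phi+V_2)u)$ is bounded in $L^\infty L^2$. This proves the claim.

We apply Lemma \ref{lem:inhom} to $z$ and square sum over the $N$ intervals $I$. We estimate $y$ by \eqref{eq:yz} and Bernstein's inequality. Since $u_N=\D^{-1}(z+y)$, the result is
\begin{equation}\label{eq:short}
\|z\|_{X^2_N}\lesssim N^{\frac14+},\qquad\|u_N\|_{X^2_N}\lesssim N^{-\frac34+},\qquad\|u_N\|_{L^2L^6}\lesssim N^{-\frac12+}.
\end{equation}
The last bound implies both estimates for $u$ in \eqref{eq:Lp}.

\emph{Step 3: the field.}
We have $|\cJ|\lesssim|u||\D_Au|$, so $\cJ$ is now bounded in $L^2L^r$ for every $1\le r<2$. Hence $\|P_\mu\mathbb P\cJ\|_{L^2_{t,x}}\lesssim\mu^{0+}$. Duhamel's formula and \eqref{eq:wave} yield
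\begin{equation}\label{eq:A}
\|A_\mu\|_{M_\mu}\lesssim\mu^{-1+},\qquad\|A_\mu\|_{L^qL^p}\lesssim\mu^{-\frac2p+},\qquad\|A_\mu\|_{L^2L^\infty}\lesssim\mu^{0+}.
\end{equation}
This gives the bound for $A$ in \eqref{eq:Lp}. By \eqref{eq:F}, $F$ is then bounded in $L^2L^r+L^\infty L^2$ for $1\le r<2$. Bernstein's inequality completes the proof of \eqref{eq:Lp}. We also get
\begin{equation}\label{eq:y2}
\|y\|_{L^2_{t,x}}\le C\|A_>\|_{L^\infty L^2}\|u_<\|_{L^2L^\infty}\lesssim N^{-1+}.
\end{equation}

\emph{Step 4: the sources on the whole interval.}
We rewrite \eqref{eq:z} as
\[
\cL z=2iA_<\cdot\nabla z+g+g',\qquad g=g_1+g_3,\quad g'=g_2+2iA_<\cdot\nabla y,
\]
and claim that
\begin{equation}\label{eq:sources}
\|g\|_{Y_N}\lesssim N^{\frac14+},\qquad\|g'\|_{L^1L^2}\lesssim N^{0+}.
\end{equation}
The bound for $g'$ follows from \eqref{eq:Lp}, \eqref{eq:A} and \eqref{eq:y2}. Here $\nabla(|A|^2u)$ is estimated in $L^1L^r$ with $r<2$ close to $2$, and Bernstein's inequality is applied afterwards.

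For $g_1$ we use \eqref{eq:g1}, \eqref{eq:holder} and \eqref{eq:scales}, together with \eqref{eq:short} and \eqref{eq:A}. They give
\begin{align*}
\|g_1\|_{Y_N}&\lesssim\sum_{\mu,K}\min(K,N)\,\mu\|A_\mu\|_{M_N}\|u_K\|_{X^2_N}\\
&\lesssim N^{0+}\sum_{K\le N}K\Big(\frac NK\Big)^{\frac14}K^{-\frac34}+\sum_{K>N}N\Big(\frac KN\Big)^{\frac12}K^{-\frac34+}\lesssim N^{\frac14+}.
\end{align*}

As for $g_3$, we have $V_1\in L^s$ for $s<3$ and $\nabla V_1\in L^s$ for $s<3/2$. Thus $\nabla(V_1u)$ has fixed compact support in $x$, and for $1\le r<6/5$,
\[
\|\nabla(V_1u)\|_{L^r_xL^2_t(I)}\lesssim|I|^{\frac12}.
\]
The kernel of $P_N$ decays rapidly. Young's inequality on unit cubes therefore gives $\|g_3\|_{Y_N}\lesssim N^{3/r-9/4}$. Letting $r\to6/5$ proves \eqref{eq:sources}.

\emph{Step 5: localisation to a cube.}
Set $\Lambda=N^{-1/2}\|\nabla z\|_Z$, which is finite. Since $z$ has frequency $N$, also $\|z\|_Z\lesssim N^{-1/2}\Lambda$. Fix a cube $Q$ with centre $x_Q$, and let
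\[
m_I=N^{\frac12}\big\|(1+|x-x_Q|)^{-4}(|z|+N^{-1}|\nabla z|)\big\|_{L^2(I\times\R^3)},\qquad I\in\cI_N.
\]
Then $\sum_Im_I^2\lesssim\Lambda^2$.

With $\chi_Q$ as in the proof of Lemma \ref{lem:inhom}, the function $\chi_Qz$ has frequency $N$ and satisfies $\inf_I\|\chi_Qz\|_{L^2}\lesssim m_I$. Its equation is
\[
\cL(\chi_Qz)=2iA_<\cdot\chi_Q\nabla z+2\nabla\chi_Q\cdot\nabla z+(\Delta\chi_Q)z+\chi_Q(g+g').
\]
We estimate the first term by \eqref{eq:pair} and the next two in $L^1L^2$. This gives
\[
\|\cL(\chi_Qz)\|_{G_N(I)}\lesssim N^{0+}m_I+N^{-\frac14}\sum_{Q'}|g|^{4/3,2}_{I,Q'}+\|g'\|_{L^1(I;L^2)}.
\]
Now apply Lemma \ref{lem:inhom}, square sum over $I$, and take the supremum over $Q$. By \eqref{eq:sources},
\begin{equation}\label{eq:loc}
\|z\|_{X^\infty_N}\lesssim N^{-\frac14+}(1+\Lambda).
\end{equation}

\emph{Step 6: a Morawetz estimate.}
Let $\varphi_k(x)=\arctan(x_k-x_{Q,k})$ and $j=\Im(\bar z\cdot\nabla z)$. The quantity
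\[
m(t)=N^{-1}\int\varphi\cdot j\,dx
\]
is bounded, by \eqref{eq:yz}. The free part of the equation for $z$ contributes
\[
N^{-1}\sum_k\int\big(2\varphi_k'|\partial_kz|^2-\tfrac12\varphi_k'''|z|^2\big)dx
\]
to $m'(t)$. The term $2iA_<\cdot\nabla z$ contributes $2A_<\cdot\nabla j_k+2\partial_kA_<\cdot j$ to $\partial_tj_k$. We integrate the first of these two expressions by parts, using $\dv A_<=0$.

We have $\varphi_k'\ge0$ everywhere and $\varphi_k'\gtrsim1$ on $Q$. Integration in time therefore yields
\[
\Lambda^2\lesssim1+\iint\big((|A_<|+|\nabla A_<|)|z|+|g|+|g'|\big)\big(|z|+N^{-1}|\nabla z|\big)\,dx\,dt.
\]
The terms with $|A_<|$ and $|g'|$ are $\lesssim N^{0+}$, by \eqref{eq:yz}, \eqref{eq:A} and \eqref{eq:sources}. By \eqref{eq:holder}, \eqref{eq:short}, \eqref{eq:A}, \eqref{eq:sources} and \eqref{eq:loc}, the remaining terms are
\[
\lesssim\big(\|\nabla A_<\|_{M_N}\|z\|_{X^2_N}+\|g\|_{Y_N}\big)\|z\|_{X^\infty_N}\lesssim N^{0+}(1+\Lambda).
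\]
Hence $\Lambda\lesssim N^{0+}$. So $\|z\|_Z\lesssim N^{-1/2+}$ and $\|z\|_{X^\infty_N}\lesssim N^{-1/4+}$. By \eqref{eq:y2} and \eqref{eq:bern}, $y$ obeys the same two bounds. This proves \eqref{eq:ls}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tri}]
All functions of time are restricted to $I_*$. By Bernstein's inequality, both integrands are
\[
\lesssim\big(\|a\|_{L^\infty}\|\nabla v\|_{L^2}+\|\nabla a\|_{L^3}\|v\|_{L^6}\big)\|w\|_{L^2}\lesssim\mu^{\frac32}D.
\]
So the integrals are $\lesssim\mu^{3/2}|I_*|D$. It suffices to show that they are also $\lesssim\mu^{2/5}D$. Indeed, the claim is the geometric mean of these two bounds with weights $\frac1{22}$ and $\frac{21}{22}$.

\emph{Step 1: bounds for $w$.}
We claim that
\begin{equation}\label{eq:wb}
\|w_N\|_{X^2_N}\lesssim N^{\frac14+}D,\qquad\|\cL w_N\|_{L^\infty L^{3/2}}\lesssim ND.
\end{equation}
To see this, we write \eqref{eq:w} in the form
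\[
\cL w_N=2iP_N(A_<\cdot\nabla w_{\le4N})+h_1+h_2,
\]
where $h_1,h_2$ have frequency $N$ and
\[
\|h_1\|_{L^\infty L^{6/5}}\lesssim N^{\frac12}D,\qquad\|h_2\|_{L^\infty L^{3/2}}\lesssim D.
\]
The terms of \eqref{eq:w} are distributed as follows.
\begin{itemize}
\item $P_N\dv(A_>w)$ is $O(D)$ in $L^1$, and goes into $h_1$.
\item In $L^2+L^6$, $W$ is $O(1)$ and $\alpha\cdot(A+A')+\phi-\phi'$ is $O(D)$. The corresponding terms are $O(D)$ in $L^1+L^{3/2}$, and are split between $h_1$ and $h_2$.
\item $\sigma_\alpha\D u'$ is $O(D)$ in $L^{6/5}$. The $L^{6/5}$ norm of $P_N\D\sigma_\alpha u'$ is at most a constant times
\[
\|\alpha\|_{L^3}\|\nabla u'\|_{L^2}+\big(\|\nabla\alpha_{\le N}\|_{L^2}+N\|\alpha-\alpha_{\le N}\|_{L^2}\big)\|u'\|_{L^3}\lesssim N^{\frac12}D.
\]
Both terms go into $h_1$.
\end{itemize}
The second bound in \eqref{eq:wb} now follows from $A\in L^\infty L^6$ and Bernstein's inequality. Together with \eqref{eq:pair}, the decomposition also gives $\|\cL w_N\|_{G_N(I\cap I_*)}\lesssim N^{0+}D$ for $I\in\cI_N$. The first bound follows from Lemma \ref{lem:inhom} after summing over $I$.

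\emph{Step 2: a trilinear bound.}
Let $f$ and $h$ be convolutions of $Kv_K$ and $w_N$ with kernels of bounded mass. Put
\[
\Theta=\iint|a||f||h|\,dx\,dt,\qquad L=\max(\mu,K,N).
\]
We use \eqref{eq:holder} and \eqref{eq:scales} at scale $L$. By \eqref{eq:W}, \eqref{eq:ls} and \eqref{eq:wb},
\begin{equation}\label{eq:theta}
\Theta\le\|a\|_{M_L}\|f\|_{X^\infty_L}\|h\|_{X^2_L}\lesssim L^{0+}(L/K)^{\frac12}D.
\end{equation}
Only those triples matter in which the two largest of $\mu,K,N$ are comparable. This leaves two cases.

Suppose that $K\sim L$. Then \eqref{eq:bern} and \eqref{eq:ls} give
\[
\Theta\le\|af\|_{L^2_{t,x}}\|h\|_{L^2_{t,x}}\lesssim\mu^{\frac32}K^{-\frac12+}D.
\]
A geometric mean with \eqref{eq:theta} yields $\Theta\lesssim\mu^{3/8}K^{-1/8+}D$. The sum over $K\gtrsim\mu$ and $N\lesssim K$ is $\lesssim\mu^{1/4+}D$.

Suppose that $K\ll L$, so that $\mu\sim N\sim L$. Bernstein's inequality for $f$ gives $\Theta\lesssim K^{3/2}D$. A geometric mean with \eqref{eq:theta} yields $\Theta\lesssim\mu^{3/8+}D$, and there are $O(\log2\mu)$ such terms.

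In total, the relevant $\Theta$ add up to $\lesssim\mu^{3/8+}D$. This proves the required bound for $\int\LR{\sigma_a\D v,w}dt$. It also covers all terms $\int\LR{\sigma_av_K,\D w_N}dt$ with $K>N/16$.

\emph{Step 3: the non-resonant spin term.}
It remains to estimate $\int\LR{\sigma_av_<,\D w_N}dt$, which vanishes unless $N\sim\mu$. With $\psi=\D^{-1}P_N(\sigma_av_<)$ we have
\[
\LR{\sigma_av_<,\D w_N}=\LR{\psi,-\Delta w}=\LR{\psi,i\partial_tw-\cL w}.
\]
We integrate by parts in time on each interval $J$ of the partition in \eqref{eq:W}. We then insert $\partial_tv_<=i\Delta v_<-iF_<$, where $F=\cL v$. Five terms result.

The boundary terms are
\[
\lesssim N^{-1}\sum_J\|a\|_{L^\infty(J;L^2)}\|v_<\|_{L^\infty_{t,x}}D\lesssim D.
\]
The term $\int\LR{\sigma_a\Delta v_<,\D^{-1}w_N}dt$ is bounded by $\sum_{K\le N/16}(K/N)\Theta\lesssim\mu^{3/8+}D$. For the other three we use \eqref{eq:W}, \eqref{eq:Lp} and \eqref{eq:wb}:
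\begin{align*}
\int|\LR{\sigma_{\partial_ta}v_<,\D^{-1}w_N}|dt&\lesssim N^{-1}\|\partial_ta\|_{L^2_{t,x}}\|v_<\|_{L^2L^\infty}D\lesssim\mu^{0+}D,\\
\int|\LR{\sigma_aF_<,\D^{-1}w_N}|dt&\lesssim N^{-1}\|a\|_{L^6L^3}\|F_<\|_{L^2L^6}D\lesssim\mu^{\frac13+}D,\\
\int|\LR{\sigma_av_<,\D^{-1}\cL w_N}|dt&\lesssim N^{-1}\|a\|_{L^6L^3}\|v_<\|_{L^2L^\infty}\|\cL w_N\|_{L^\infty L^{3/2}}\lesssim\mu^{\frac13+}D.
\end{align*}
All exponents are smaller than $\frac25$, and the proof is complete.
\end{proof}

\appendix

\section{Existence of finite energy solutions}\label{sec:app}

The argument below is a standard compactness method, compare \cite{GNS95,K20}. We include it because we need solutions for arbitrary nuclear charges, together with the energy inequality.

\begin{prop}\label{prop:exist}
For data of norm at most $R$ in $\cH$ there is a finite energy solution on $[-T_R,T_R]$ which is bounded by $C(R)$ and satisfies $\mathcal E(t)\le\mathcal E(0)$.
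\end{prop}

\begin{proof}
Let $\Pi_n$ be the sharp Fourier projection onto $|\xi|\le n$. Apply $\Pi_n$ to the data and to the right-hand sides of \eqref{eq:MP}. The result is an ordinary differential equation in a Hilbert space, with a vector field that is Lipschitz on bounded sets. Its solution $(u^n,A^n)$ conserves mass and energy exactly.

Assume that $\mathcal K\le\kappa$ on $[0,t]$, where $t\le1$. By \eqref{eq:coercive}, $u^n$ is bounded in $H^1$ and $\partial_tu^n$ is bounded in $H^{-1}$, with bounds depending only on $\kappa$ and $R$. Hence $\|u^n(t)-u^n(0)\|_{L^2}\le C(\kappa,R)t^{1/2}$. Hardy's inequality and $\phi\ge0$ then give
\[
\mathcal K(t)\le C_0(R)+\Big|\int V\big(|u^n(t)|^2-|u^n(0)|^2\big)dx\Big|\le C_0(R)+C(\kappa,R)t^{\frac12}.
\]
A continuity argument with $\kappa=C_0(R)+2$ bounds the solutions in $\cH$, uniformly in $n$, on an interval $[-T_R,T_R]$.

The derivatives $\partial_tu^n$ and $\partial_t^2A^n$ are bounded in $H^{-1}$. By the theorems of Arzel\`a--Ascoli and Rellich, a subsequence converges weakly in $\cH$ at every time. Along it, $u^n$ and $A^n$ converge in $C_tL^p_{\rm loc}$ for $p<6$. Consequently $\phi^n\to\phi$ locally uniformly, and $\cJ^n\rightharpoonup\cJ$ in $L^{3/2}$ at every time. All products in \eqref{eq:F} converge as distributions. So the limit solves \eqref{eq:MP} and \eqref{eq:ic}.

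The initial energies converge. At a fixed time, $\int V|u^n|^2dx$ converges, because $V\in L^2_{\rm loc}$ tends to zero at infinity. The remaining terms of the energy are lower semicontinuous. Therefore $\mathcal E(t)\le\mathcal E(0)$.
\end{proof}

\end{document}
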